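# A localized likelihood for network clusterizations with optimal resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized modularity $LQ$ was proposed for networks in which each cluster is linked to only a few others. We introduce another local measure, the *localized likelihood* $LL$, which has no resolution parameter, and analyze its global maximum. The setting is a locally connected block model with any number of communities, whose sizes and densities may drift without bound across the network. Once the communities exceed a constant size, the maximum of $LL$ misses a given community with probability at most $e^{-(1-\varepsilon)E}$, where $E$ is a local Chernoff information. The bound does not depend on the size of the network, and a lower bound for arbitrary methods shows that the exponent is optimal. In the school network, $LQ$ stops favoring the classes at $p\approx0.42$–$0.45$. For large classes, $LL$ finds them for every $p<1$, down to the information-theoretic threshold.

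---

Communities in a network are often sought by optimizing a quality function, most commonly the modularity $Q$ [1]. Because $Q$ compares each cluster with the whole network, its verdict on a small group changes when distant nodes are added. Muff, Rao and Caflisch [2] observed this effect, now known as the resolution limit [3]. Their localized modularity $LQ$ compares a cluster only with its neighbor clusters. They supported it by two biological examples and by comparing two clusterizations of a model network, but did not determine what its global maximum recovers.

Later remedies leave a gap. Modularity with a resolution parameter [4] and local Potts models [5,6] must be tuned, and a single value can merge some communities while splitting others [7]. Bayesian block models need no tuning, but resolve only about $\sqrt n$ groups among $n$ nodes with flat priors [8,9], and about $n/\ln n$ with nested priors [10]. Optimal thresholds and error exponents are known for general block models with a fixed number of communities [11], and for a growing, known number of comparable communities with global bounds on the internal and external densities [12]. Arbitrarily many small communities are treated in [13,14] under a single external link probability. The parameter-free rule of [14] requires this probability to be very small. Here we give a measure that is local and parameter-free, and whose global maximum has an optimal error exponent in networks of any size. To our knowledge, no earlier quality function is known to combine these properties.

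A *cell* of a clusterization $\sigma$ is the set of node pairs between two clusters $C,D$, or inside one cluster. Let it contain $N_{CD}$ pairs, of which $L_{CD}$ are links. A node *sees* a set if it belongs to the set or has a link into it. Let $k_u$ be the degree of $u$, and let $m_u(\sigma)$ be the number of clusters that $u$ sees. We define

$$
LL(\sigma)=\ell(\sigma)-\sum_u w_u\,m_u(\sigma),\qquad
\ell(\sigma)=-\sum_{\text{cells}}N_{CD}\,h\!\left(\frac{L_{CD}}{N_{CD}}\right),\qquad
w_u=\ln^2(1+k_u),
$$

where $h(y)=-y\ln y-(1-y)\ln(1-y)$.

The term $\ell$ is the block-model profile likelihood [15]. It is already local, since cells without links contribute zero. The penalty is a weighted form of the communication volume used in graph partitioning [16]. It charges each cluster the total weight of the nodes that see it. No global quantity enters $LL$. Throughout, $\hat\sigma$ is a maximizer of $LL$ over all clusterizations, with ties resolved in favor of more clusters.

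The *school network* of [2] illustrates the improvement. It has $l\ge4$ levels on a ring, with $g\ge2$ fully connected classes of $s$ students per level. Students of different classes are linked with probability $p<1$ on the same level, and with probability $0<r<p$ on adjacent levels.

Take $g=2$ and $r=p/2$, and evaluate $LQ$ with expected link numbers, as in [2]. Put $\alpha=1-1/s$. In units of $s^2$, a class has total degree $\alpha+3p$ and its neighborhood contains $L=3\alpha+7p$ links. Per level,

$$
LQ(\text{levels})-LQ(\text{classes})=\frac pL-\frac{(\alpha+3p)^2}{2L^2}=\frac{5p^2-\alpha^2}{2L^2}.
$$

The crossing point $\alpha/\sqrt5$ gives the value $0.42$ of [2] at $s=20$. For $p>1/\sqrt5$, $LQ$ favors the levels however large the classes are. We will show that, for every $p<1$ and all sufficiently large $s$, a given class is a cluster of $\hat\sigma$ with probability at least $1-p^{(1-\varepsilon)s}$, whatever the number of levels.

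The general setting is as follows. A planted clusterization $\pi$ has communities $V_a$ of sizes $s_a$. Nodes of $V_a$ and $V_b$ are linked independently with probability $P_{ab}=P_{ba}$, where $P_{aa}>0$. The *neighbors* of $a$ form the set $\mathcal N(a)=\{b:P_{ab}>0\}$, and $d_a=\sum_bs_bP_{ab}$. In addition, a fixed set of *stray links* may join communities that are not neighbors. Two communities *touch* if they are neighbors or share a stray link. Distances between communities refer to this relation.

For $p,q\in[0,1]$ and $0<t<1$, let

$$
H(p,q)=(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2,
$$

$$
\chi_t(p,q)=-\ln\left[p^{1-t}q^t+(1-p)^{1-t}(1-q)^t\right].
$$

For a constant $R\ge2$ we assume:

- **(C1)** Each community has at most $R$ neighbors, and each node has at most $R$ stray links.
- **(C2)** $d_a\ge s_a^{1/R}$, and $s_bP_{ab}\ge d_a/R$ for $b\in\mathcal N(a)$.
- **(C3)** If $a$ and $b$ touch, then $s_b\le Rs_a$ and $d_b\le Rd_a$.
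- **(C4)** $\sum_cs_cH(P_{ac},P_{bc})\ge d_a/R$ for $b\ne a$.

Condition (C1) expresses local cluster-connectivity, and (C4) says that different communities have distinguishable link profiles. Communities may be sparse and need not be assortative. Only touching communities need to have comparable sizes and degrees.

The Chernoff information between two profiles, and the exponent of community $a$, are

$$
I_{ab}=\sup_{0<t<1}\sum_cs_c\,\chi_t(P_{ac},P_{bc}),\qquad
E_a=\min\Big\{Rd_a,\ \min_{b\ne a}I_{ab}\Big\}.
$$

The minimum includes a dummy index $b=0$ with $P_{0c}=0$, so that $I_{a0}=-\sum_cs_c\ln(1-P_{ac})$. Communities at distance greater than two have $I_{ab}\ge I_{a0}$, so $E_a$ is local.

**Theorem 1.** *For every $R$ and $\varepsilon\in(0,1)$ there is an $s_0$ with the following property. If (C1)–(C4) hold and all communities have at least $s_0$ nodes, then for every $a$*

$$
\Pr[V_a\text{ is not a cluster of }\hat\sigma]\le e^{-(1-\varepsilon)E_a}.
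$$

**Theorem 2.** *Under the same assumptions, let $b\ne a$ be a community and let $v\in V_a$ have no stray links. Form a second model by moving $v$ to $V_b$. In at least one of the two models, any method fails to return community $a$ as a cluster with probability at least $e^{-(1+\varepsilon)I_{ab}}$. This holds even if the method knows $P$ and the communities of all other nodes.*

If $I_{b0}\le I_{a0}$, dropping the first term in $\chi_t$ shows that $I_{ab}\le I_{a0}$. The dummy index therefore matters for at most one community. For all others, the two exponents coincide whenever the cap $Rd_a$ is inactive. This is automatic if all $P_{ab}\le1-1/R$, since then $I_{a0}\le Rd_a$.

Parts (i)–(iv) below prove Theorem 1, part (v) proves Theorem 2, and part (vi) treats examples. The proof combines a contour argument of Peierls type [17] with the method of types and the standard identities for Chernoff information [18]. With $\mathrm{kl}$ the Bernoulli relative entropy, we use

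$$
\chi_t(p,q)=\min_y\,[(1-t)\,\mathrm{kl}(y,p)+t\,\mathrm{kl}(y,q)],\qquad \chi_{1/2}\ge H/2. \tag{1}
$$

In particular, $E_a\ge d_a/(2R)$.

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $R$ and $\varepsilon$. The notation $o(\cdot)$ refers to $s_0\to\infty$, uniformly in everything else. For $u\in V_b$, write $s_u=s_b$ and $d_u=d_b$. The assumptions give $d_b\le R^2s_b$, $P_{bc}=O(d_b/s_b)$, $k_u=O(s_u)$ and $m_u(\pi)\le2R$. Every fixed power of $\ln s_b$ is $o(d_b)$.

(i) *Reduction to a connected region.* Call a community *wrong* if it is not a cluster of $\hat\sigma$, and suppose that $a$ is wrong. Join two wrong communities when their distance is at most two. Let $U$ be the component of $a$, and let $V_U$ be its set of nodes.

The set $V_U$ is a union of clusters. Indeed, suppose that a cluster had a part inside $V_U$ and a part outside. The outer part would lie in wrong communities at distance at least three from $U$, so no node would see both parts. Separating them would leave every $m_u$ unchanged and, by concavity of $h$, would not decrease $\ell$. This contradicts the tie-breaking rule.

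Let $\sigma$ agree with $\hat\sigma$ on $V_U$ and with $\pi$ elsewhere. Every community outside $U$ that touches $U$ is a cluster of $\hat\sigma$. Replacing the clusters in $V_U$ by the planted ones therefore changes $LL(\hat\sigma)$ and $LL(\sigma)$ by the same amount. Hence $LL(\sigma)\ge LL(\pi)$. With $\delta_u=m_u(\sigma)-m_u(\pi)$, this reads

$$
\Delta:=\sum_uw_u\delta_u\le\ell(\sigma)-\ell(\pi). \tag{2}
$$

Set $\tilde P_{bc}=P_{bc}$ for neighbors. Otherwise let $\tilde P_{bc}$ be the density of stray links between $V_b$ and $V_c$, which is at most $R/\max(s_b,s_c)$. Let $\theta_{CD}=L_{CD}/N_{CD}$ be the cell densities of $\sigma$, with $\theta_{CC}=0$ for a singleton. We also index $\tilde P$ and $\theta$ by nodes.

A *piece* is a nonempty intersection of a cluster of $\sigma$ with a community. Summing over the cells formed by pieces, with at least one side in $V_U$, put

$$
X=\sum N\,\mathrm{kl}(L/N,\tilde P),\qquad Y=\sum N\,\mathrm{kl}(L/N,\theta).
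$$

Then $X-Y$ is the log-likelihood ratio of $\theta$ to $\tilde P$ on the pairs meeting $V_U$. Since $\ell(\pi)$ is a maximized likelihood, $X-Y\ge\ell(\sigma)-\ell(\pi)$. By (1) and (2), for all $t\in(0,1)$,

$$
S_t:=\sum_{\{u,v\}\text{ meeting }V_U}\chi_t(\tilde P_{uv},\theta_{uv})\le(1-t)X+tY\le X-t\Delta. \tag{3}
$$

(ii) *The cost of a wrong clusterization.* For $u\in V_U$, let $\rho_u=\sum_vH(\tilde P_{uv},\theta_{uv})$, including the term $v=u$. Call $u$ *misfit* if $\rho_u\ge d_u/(8R)$. All other nodes of the network are *fit*.

The number $\rho_u$ is the squared Euclidean distance between two vectors. One is $(\sqrt{\tilde P_{uv}},\sqrt{1-\tilde P_{uv}})_v$ and depends only on the community of $u$. The other is built in the same way from $\theta$ and depends only on the cluster of $u$. Thus each piece is entirely fit or entirely misfit.

Replacing $P$ by $\tilde P$ moves a community's vector by at most $\sqrt{2R}$. By (C4), the vectors of $b\ne c$ are therefore at squared distance at least $\max(d_b,d_c)/(2R)$ for large $s_0$. If a cluster contains a fit node of $V_b$ and a node $v\in V_c$ with $c\ne b$, the triangle inequality gives

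$$
\rho_v\ge\max(d_b,d_c)/(8R). \tag{4}
$$

Consequently, each cluster contains at most one fit piece.

We need four further definitions.

- The *main piece* $M_b$ is a largest fit piece of $V_b$, and is empty if there is none. Nodes outside main pieces are *loose*. They all lie in $V_U$.
- A community is *broken* if more than a quarter of its nodes are misfit.
- Let $W\supseteq V_U$ consist of the nodes of all neighbors of communities in $U$. For $u\in W\cap V_b$ and unbroken $c\in\mathcal N(b)$, the *target* $T_{uc}$ is the set of fit nodes of $V_c$, with $u$ removed and, if $u$ is loose, with its piece removed. A loose fit piece holds at most half of the fit nodes, so $|T_{uc}|\ge s_c/4$. Call $u$ *weak* if it has fewer than $d_u/(8R)$ links into one of its targets.
- A node is *exceptional* if it is misfit, is weak, has a stray link to a misfit node, or belongs to a neighbor of a broken community. Otherwise it is *ordinary*.

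An ordinary node sees a fit piece in every community that it sees. Different fit pieces lie in different clusters, so $\delta_u\ge0$. An ordinary loose node sees two fit pieces of its own community, so $\delta_u\ge1$. Ordinary nodes of $W$ have $k_u\ge d_u/(8R)$, and hence $w_u=\Omega(\ln^2s_u)$. Every node has $\delta_u\ge-2R$ and $w_u=O(\ln^2s_u)$.

Define

$$
A=\sum_{u\text{ misfit}}\rho_u,\qquad B=\sum_{u\text{ weak}}d_u,\qquad \Pi=\sum_uw_u\max(\delta_u,0),\qquad \Gamma=A+B+\Pi.
$$

The misfit nodes of a broken community $c$ contribute $\Omega(s_cd_c)$ to $A$. Together with (C1) and (C3), this gives

$$
\sum_{u\text{ exceptional}}d_u=O(A+B),\qquad\text{and hence}\qquad \Delta\ge\Pi-o(\Gamma). \tag{5}
$$

The weights $w_u$ were chosen so that the cost $\Gamma$ dominates the following measure of the complexity of $\sigma$:

$$
\Lambda:=\sum_{b\in U}\ln s_b+\sum_{u\text{ loose}}m_u(\sigma)\ln s_u=o(\Gamma). \tag{6}
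$$

To prove (6), consider first a loose node $u$, and recall that $m_u(\sigma)\le2R+\delta_u$.

- If $u$ is ordinary, then $\delta_u\ge1$, so its term is $O(w_u\delta_u/\ln s_u)$.
- If $u$ is exceptional and $k_u\le\sqrt{d_u}$, its term is at most $(1+\sqrt{d_u})\ln s_u=o(d_u)$.
- If $u$ is exceptional and $k_u>\sqrt{d_u}$, then $w_u=\Omega(\ln^2s_u)$. Its term is $o(d_u)+o(w_u\max(\delta_u,0))$.

By (5), the second sum in (6) is $o(\Gamma)$.

Now let $b\in U$. If $V_b$ has a loose node, $\ln s_b$ is bounded by that node's term. Otherwise $V_b$ is a single fit piece. Since $b$ is wrong, its cluster contains a further node, which is misfit and has $\rho\ge d_b/(8R)$ by (4). Different such $b$ give different nodes, so these terms add up to $o(A)$. This proves (6).

(iii) *The gain available by chance.* A *pattern* consists of a set $U\ni a$, connected as in (i), and a division of each of its communities into pieces marked fit or misfit. A largest fit piece, if there is one, is marked main. A pattern determines the loose nodes, the targets and

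$$
\Lambda_0=\sum_{b\in U}\ln s_b+\sum_{u\text{ loose}}\ln s_u\le\Lambda.
$$

We claim that

$$
\sum_{\text{patterns}}e^{-4\Lambda_0}\le1. \tag{7}
$$

Within $V_b$, a pattern is specified by giving, for each loose node, its mark and a representative of its piece. The choices within $V_b$ thus have total weight at most $s_b^{-4}(1+2s_b^{-3})^{s_b}\le y_b:=2s_b^{-4}$.

There are $O(s_b^2)$ communities $c$ within distance two of $b$, all of size $\Omega(s_b)$. Their weights therefore satisfy $\sum_cy_c\le1/e$. Let $\tau_b^{(j)}$ be the sum of $\prod y$ over trees of communities that are rooted at $b$, have depth at most $j$, and use steps of length at most two. Then $\tau_b^{(j+1)}\le y_b\prod_c(1+\tau_c^{(j)})$, and induction gives $\tau_b^{(j)}\le ey_b\le1$. Every $U$ has a spanning tree, so (7) follows.

Put $x=(1-\varepsilon/2)E_a$. We next bound $X$ and $B$, excluding two events of probability at most $e^{-x}$ each.

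Write $X=X'+X''$, where $X'$ collects the cells between neighbor communities. Fix a pattern. The link numbers of these cells are independent binomials. For $L\sim\mathrm{Bin}(N,p)$, each possible value $j$ satisfies $\Pr[L=j]\,e^{N\mathrm{kl}(j/N,p)}\le1$. A cell between $V_b$ and $V_c$ therefore has

$$
\mathbb E\exp\big[N\,\mathrm{kl}(L/N,P_{bc})-\mathbf 1_{L>0}\ln(s_bs_c)\big]\le1+\frac N{s_bs_c}.
$$

The product of the right sides over all cells of one pair $b,c$ is at most $e$. Let $J$ be the sum of $\ln(s_bs_c)$ over those cells of $X'$ that contain links. Then $\mathbb Ee^{X'-J}\le e^{R|U|}$. By Markov's inequality and (7), outside an event of probability $e^{-x}$ all patterns satisfy

$$
X'\le x+J+R|U|+4\Lambda_0.
$$

For the pattern of $\sigma$ we have $J=O(\Lambda)$. Indeed, each $b\in U$ accounts for at most $R$ cells between main pieces. Every other cell containing a link has a loose endpoint $u$, and $u$ sees at most $Rm_u(\sigma)$ pieces of neighbor communities.

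The part $X''$ is bounded deterministically. Consider two communities $b,c$ with $L>0$ stray links among their $N$ pairs. Let $L_0,N_0$ be the corresponding numbers for their main pieces. The pair contributes at most

$$
Nh(L/N)-N_0h(L_0/N_0)\le4\ln(eN)\Big[L-L_0+L\,\frac{N-N_0}N\Big].
$$

If $N_0\le N/2$, this inequality follows from $Nh(L/N)\le L\ln(eN)$. Otherwise the smaller cell has at least $N/4$ unlinked pairs, and we add the missing pairs one at a time. A link raises the total entropy by at most $\ln(eN)$, and an unlinked pair raises it by at most $4L/N$.

Here $L-L_0$ counts stray links at loose nodes. The ratio $(N-N_0)/N$ is at most the sum of the fractions of loose nodes in $V_b$ and $V_c$. Since each node has at most $R$ stray links, summation gives $X''=O(\Lambda_0)$. By (6),

$$
X\le x+o(\Gamma). \tag{8}
$$

To bound $B$, fix a pattern, a set $F\subseteq W$, and one target for each $u\in F$. Put $d_F=\sum_{u\in F}d_u$. The total number of links from these nodes into their targets is a sum of independent Bernoulli variables with coefficients one or two. By (C2), its mean $\mu$ is at least $d_F/(4R)$. By the Chernoff bound, it falls below $d_F/(8R)$ with probability at most $e^{-\mu/16}\le e^{-d_F/(64R)}$.

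Sum this probability over all choices with $d_F>128R(x+5\Lambda_0)$. The result is at most

$$
\sum_{\text{patterns}}e^{-x-5\Lambda_0}\prod_{u\in W}\big(1+Re^{-d_u/(128R)}\big)\le e^{-x},
$$

because the product is at most $e^{|U|}\le e^{\Lambda_0}$. Outside this second event,

$$
B\le128R\,x+o(\Gamma). \tag{9}
$$

Assume from now on that neither event occurs. The diagonal term of $\rho_u$ is at most $2$, so (1) gives $S_{1/2}\ge\frac14\sum_{\text{misfit}}(\rho_u-2)\ge A/8$. By (3), (5) and (8), $A/8+\Pi/2\le x+o(\Gamma)$. Adding (9) shows that $\Gamma=O(x)$. Substituting back into (3) yields

$$
\Gamma=O(d_a),\qquad S_t\le x+o(d_a)\quad\text{for all }t\in(0,1). \tag{10}
$$

(iv) *The exponent.* We show that (10) is impossible. Write $s=s_a$, $d=d_a$ and $\bar p=d/s$. Call a community *near* if it is within distance three of $a$. Near communities have sizes of order $s$ and degrees of order $d$.

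By (5) and (10), they contain $O(1)$ exceptional nodes. They contain $o(d)$ ordinary loose nodes, since each contributes $\Omega(\ln^2s)$ to $\Pi$. Hence $|M_b|=(1-o(1))s_b$ for near $b$. Let $C_b$ be the cluster containing $M_b$. By (4), $|C_b\setminus M_b|=O(1)$.

For near $b\in U$ and near $c$, the sum $S_{1/2}=O(d)$ has $\Omega(s^2)$ terms equal to $\chi_{1/2}(\tilde P_{bc},\theta_{C_bC_c})$. Thus $H(\tilde P_{bc},\theta_{C_bC_c})=O(\bar p/s)$. Since $\tilde P_{bc}=P_{bc}+O(1/s)$ and $P_{bc}=O(\bar p)$,

$$
\theta_{C_bC_c}=P_{bc}+o(\bar p). \tag{11}
$$

We claim that there are a node $v\in V_U$ and an index $b\ne a$ with the following property. The index is either $0$, with $\mathcal N(0)=\emptyset$, or a community within distance two of $a$. For all $c\in\mathcal N(a)\cup\mathcal N(b)$ and $u\in M_c\setminus\{v\}$, the pair $(\tilde P_{vu},\theta_{vu})$ is within $o(\bar p)$ of $(P_{ac},P_{bc})$, possibly with the two entries interchanged for all $c$.

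Suppose first that $C_a$ contains a node $v$ of another community $b'$. If $b'$ is within distance two of $a$, take $b=b'$ and use (11). Otherwise take $b=0$. This works because $\tilde P_{b'c}\le R/s_c=o(\bar p)$ for $c\in\mathcal N(a)$.

If $C_a$ has no such node, then some $v\in V_a$ lies in a cluster $D\ne C_a$, since $a$ is wrong. If $D=C_b$ for a community $b$ within distance two, then $b\in U$ and (11) again proves the claim.

In the remaining case take $b=0$. We must show that $\theta_{DC_c}=o(\bar p)$ for $c\in\mathcal N(a)$. It suffices to show that only $o(d)$ nodes of $M_c$ see $D$. Discard the $O(1)$ exceptional nodes and the $o(d)$ ordinary nodes with $\delta_u\ge1$. A remaining node $u$ sees exactly one fit piece in each community that it sees, and it sees no clusters besides those of these pieces.

If such a node sees $D$, it therefore sees the unique fit piece $T$ of $D$. This piece lies in a community $b'$ within distance two of $a$. It is not main, because $D\ne C_{b'}$, so $|T|=o(d)$. If $b'$ were a neighbor of $c$, then $u$ would have $\Omega(d)$ links to fit nodes of $V_{b'}$, of which only $o(d)$ are loose. It would see $M_{b'}$ as well as $T$, which is excluded. Thus $u$ has a stray link to $T$. There are at most $R|T|=o(d)$ such nodes, and the claim follows.

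Now restrict $t$ to $[\varepsilon/4,1-\varepsilon/4]$. If $p,q=O(\bar p)$ are changed by $o(\bar p)$, then $e^{-\chi_t(p,q)}$ changes by $o(\bar p)$. For the term $p^{1-t}q^t$, this follows from homogeneity and uniform continuity. The other term is Lipschitz while the arguments are at most $1/2$. If an argument exceeds $1/2$, then $\bar p=\Omega(1)$ and uniform continuity suffices. Consequently,

$$
\chi_t(\tilde P_{vu},\theta_{vu})\ge\min\{\chi_{t'}(P_{ac},P_{bc}),R^6\}-o(\bar p),
$$

where $t'=t$, or $t'=1-t$ if the entries are interchanged. Near communities satisfy $R^6s_c\ge Rd$. Summing over $u$ gives

$$
S_t\ge\min\Big\{\sum_cs_c\chi_{t'}(P_{ac},P_{bc}),\,Rd\Big\}-o(d).
$$

The sum over $c$ is a nonnegative concave function of $t'$, or is identically infinite. Its maximum on $[\varepsilon/4,1-\varepsilon/4]$ is therefore at least $(1-\varepsilon/4)I_{ab}$. For some $t$ we obtain $S_t\ge(1-\varepsilon/4)E_a-o(d)$. Since $E_a\ge d/(2R)$, this contradicts (10).

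Thus $a$ can be wrong only on the two excluded events. Their total probability is at most $2e^{-x}\le e^{-(1-\varepsilon)E_a}$ for large $s_0$. This proves Theorem 1. ∎

(v) *Optimality.* We use the single-node testing reduction of [11,12], and may assume $I_{ab}<\infty$. The two models differ only in the links of $v$. No clusterization contains both $V_a$ and $V_a\setminus\{v\}$. The two error probabilities therefore add up to at least $\min(\Pr[j],\Pr'[j])$, for any vector $j=(j_c)$ of link numbers from $v$ to the sets $V_c\setminus\{v\}$. Let $n_c$ be the sizes of these sets.

Apply (1) and the minimax theorem on the compact convex set of densities for which all the relative entropies are finite. This gives densities $y_c$ with

$$
\sum_cn_c\,\mathrm{kl}(y_c,P_{ac})\le I_{ab},\qquad \sum_cn_c\,\mathrm{kl}(y_c,P_{bc})\le I_{ab}.
$$

Outside $\mathcal N(a)\cap\mathcal N(b)$ we have $y_c=0$, and the probability of $j_c=0$ is exactly $e^{-n_c\mathrm{kl}}$.

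For the at most $R$ other indices, obtain $j_c$ by rounding $n_cy_c$ down if $y_c\le1/2$, and up otherwise. This changes the entropy part of $n_c\mathrm{kl}$ by $O(\ln s_a)$. It increases the cross-entropy part by a factor of at most $1+2/n_c$. Each $n_c\mathrm{kl}$ thus grows by at most $2\,\mathrm{kl}+O(\ln s_a)$.

Finally, $\Pr[\mathrm{Bin}(n,p)=j]\ge e^{-n\,\mathrm{kl}(j/n,p)}/(n+1)$ [18]. Both probabilities of $j$ are therefore at least $\exp[-(1+o(1))I_{ab}-O(\ln s_a)]$. Since $I_{ab}\ge d_a/(2R)$, Theorem 2 follows. ∎

(vi) *The school network and other test cases.* The school network satisfies (C1)–(C4) with $R=3g/\min(r,1-p)$. For two classes $a,b$, the terms $c=a$ and $c=b$ of $I_{ab}$ add up to $s\ln(1/P_{ab})$. The other terms vanish if the classes are on the same level. Also $I_{a0}=\infty$, so $E_a=s\ln(1/p)$. This proves the bound $p^{(1-\varepsilon)s}$ announced above.

By a union bound, $\hat\sigma$ consists exactly of the classes with probability tending to one as $l\to\infty$, provided that

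$$
s\ge(1+\eta)\,\frac{\ln l}{\ln(1/p)}\qquad\text{for some fixed }\eta>0.
$$

The constant is sharp for methods that do not know the class sizes exactly. Choose one student in each of $\lfloor l/2\rfloor$ pairwise nonadjacent levels. Let independent fair coins decide whether these students stay in their classes or move to a specified second class of their level. Under either outcome, a chosen student is linked to everyone else in both classes with probability at least $p^s$, and the coin is then ambiguous.

The resulting tests are independent, and each has error at least $p^s/2$. Any method thus succeeds with probability at most $(1-p^s/2)^{\lfloor l/2\rfloor}$. This tends to zero when $s\le(1-\eta)\ln l/\ln(1/p)$.

The ring of cliques of [3] is also covered, with the connecting links regarded as stray. That network is deterministic, so Theorem 1 shows that all cliques above a constant size are recovered, for every length of the ring.

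Finally, no choice of resolution parameter gives the guarantee of Theorem 1. Following the idea of [7], take two disjoint schools. In the second, multiply all probabilities by $p/2$ and the class size by $2/p$. Theorem 1 applies to the union.

Consider the constant Potts model $\sum_C(L_{CC}-\gamma N_{CC})$ [6]. If $\gamma\le3p/4$, it gains by merging two classes on a level of the first school. If $\gamma>3p/4$, it gains by dissolving a class of the second. Both statements hold with probability tending to one as $s$ grows. The degrees in the two schools agree to leading order, so the same argument applies to modularity with any resolution parameter [4].

In conclusion, the locality proposed in [2] can be achieved without a resolution parameter and without loss in the error exponent. The global maximum of $LL$ recovers each community with an accuracy set by its own surroundings, however large the rest of the network is.

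The result has limits. It is asymptotic in the community size: $s_0$ is not computed and may be large, so we make no claim for classes of twenty students. Multiplying $w_u$ by a positive constant changes only $s_0$, and may be useful at small sizes. The theorem concerns the global maximum and does not provide a fast algorithm for finding it. It also excludes broad degree distributions within a community, and connections intermediate in strength between stray links and those required by (C2). These cases remain open.

**References**

[1] M. E. J. Newman and M. Girvan, Phys. Rev. E **69**, 026113 (2004).

[2] S. Muff, F. Rao and A. Caflisch, Phys. Rev. E **72**, 056107 (2005); arXiv:cond-mat/0503252.

[3] S. Fortunato and M. Barthélemy, Proc. Natl. Acad. Sci. USA **104**, 36 (2007).

[4] J. Reichardt and S. Bornholdt, Phys. Rev. E **74**, 016110 (2006).

[5] P. Ronhovde and Z. Nussinov, Phys. Rev. E **81**, 046114 (2010).

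[6] V. A. Traag, P. Van Dooren and Y. Nesterov, Phys. Rev. E **84**, 016114 (2011).

[7] A. Lancichinetti and S. Fortunato, Phys. Rev. E **84**, 066122 (2011).

[8] T. P. Peixoto, Phys. Rev. Lett. **110**, 148701 (2013).

[9] M. Papamichalis and R. Ruane, arXiv:2601.02828.

[10] T. P. Peixoto, Phys. Rev. X **4**, 011047 (2014).

[11] E. Abbe and C. Sandon, arXiv:1503.00609 and arXiv:1506.03729; Z. Zhou and P. Li, arXiv:1812.11269.

[12] A. Y. Zhang and H. H. Zhou, Ann. Statist. **44**, 2252 (2016); C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou, arXiv:1505.03772.

[13] A. Jalali, Q. Han, I. Dumitriu and M. Fazel, arXiv:1512.04937.

[14] M. Gösgens and M. Dreveton, arXiv:2504.01663.

[15] P. J. Bickel and A. Chen, Proc. Natl. Acad. Sci. USA **106**, 21068 (2009).

[16] B. Hendrickson and T. G. Kolda, Parallel Comput. **26**, 1519 (2000).

[17] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).

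[18] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Ch. 11.
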